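\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Wb}{W_{\mathrm b}}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Optimal frequency thresholds for Anderson localization\\ under periodic driving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Anderson model on $\Z^d$ with a time-periodic hopping of strength $g$ and frequency $\nu$. For small $g$, we prove exponential dynamical localization for $\nu\ge\exp(-c\,g^{-1/d}|\ln g|)$ if the drive is smooth, and for $\nu\ge Cg^2$ if it is only square integrable. Both conditions improve those of Ducatez and Huveneers, and the first is the scale predicted by Landau--Zener theory. For $d\ge2$ both are optimal up to the constants: below them, we construct drives of the same regularity with absolutely continuous spectrum. For $d=1$ we prove localization for all $g$ and all $\nu$.
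\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how slowly a strongly disordered lattice system can be driven without losing Anderson localization. Let $V_\omega$ be an i.i.d.\ potential on $\Z^d$ and let
\begin{equation}\label{model}
H(t)=-g\Delta(t)+V_\omega ,
\end{equation}
where $\Delta(t)$ is a deterministic hopping operator of range one and period $T=2\pi/\nu$, which may act everywhere in the lattice. If $\Delta$ is constant and $g$ is small, all states are localized \cite{FS,AM}. A drive lets the particle exchange energy in multiples of $\nu$, so resonances multiply as $\nu$ decreases. We ask for which pairs $(g,\nu)$ localization holds for every drive of a given regularity. Theorems \ref{Tloc} and \ref{Topt} answer this, up to constants, for smooth drives and for square integrable drives.

\paragraph{Localization in Floquet systems.}
Perturbations that are periodic or quasi-periodic in time and decay in space were treated in \cite{SW,BW}, and certain random unitary band matrices in \cite{HJS}. For the model \eqref{model}, the best result we know of is due to Ducatez and Huveneers \cite{DH}. For small $g$ they prove localization when
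\begin{equation}\label{DHcond}
\nu\ge \exp\big(-g^{-\frac1{4p+8d}}\big),\ p>2d\quad\text{(monochromatic drive)},\qquad \nu\ge1\quad\text{($L^2$ drive)}.
\end{equation}
We raise the exponent in the first condition from less than $1/(16d)$ to $1/d$, gain a further factor $|\ln g|$, and allow any $C^3$ drive. We replace the second condition by $\nu\ge Cg^2$. The ratio $g^2/\nu$ already appears in the non-rigorous analysis of driven many-body systems in \cite{ADH}, together with a condition $g\ll\nu$, which turns out to be unnecessary for one particle. In one dimension, the physics literature finds that low frequencies do not destroy localization \cite{AGB}. We prove this for all $g$ and all $L^2$ drives.

\paragraph{Adiabatic theory.}
The following heuristic is given in \cite{DH}, after \cite{ADH}. During a period, a level moves by about $g$, so the nearest level that it crosses is at distance $L^*\sim g^{-1/d}$. The two are coupled with amplitude $ge^{-L^*/\xi}$, where $\xi$ is the localization length. By the Landau--Zener formula the crossing has little effect if $\nu/g\gg e^{-2L^*/\xi}$. In \eqref{model}, tunnelling over a distance $r$ costs about $g^r$, so $1/\xi\approx|\ln g|$, and the predicted threshold is
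\begin{equation}\label{LZ}
\ln(1/\nu)\asymp g^{-1/d}|\ln g| .
\end{equation}
The proof in \cite{DH} requires that no two resonances be close to each other in the initial box. To reach \eqref{LZ}, we let resonances form clusters and require only that the clusters do not percolate.

\paragraph{Anomalous edge states.}
To show that the thresholds are real, we use the four-step drive of Rudner, Lindner, Berg and Levin \cite{RLBL}. With disorder, it is expected to have a localized bulk and a conducting edge \cite{TBRRL}. Its bulk--edge correspondence is established in \cite{ST} under a localization hypothesis, and the passage from an index to absolutely continuous spectrum is developed in \cite{ABJ,BoW,BY}. Our task is to realize this drive with a weak perturbation that does not depend on the disorder, and to prove that its bulk is localized. A weak smooth drive cannot exchange two prescribed sites. We show that commutators of adiabatic sweeps can nevertheless exchange the \emph{lowest} sites of boxes of side $Cg^{-1/d}$, while leaving most other sites in place.

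\paragraph{Organisation of the paper.}
Section \ref{Smodel} contains the definitions and the results. Section \ref{Sproof} reduces Theorem \ref{Tloc} to estimates that are proved in Sections \ref{Sapriori} to \ref{SL2}. Theorem \ref{Topt} is proved in Section \ref{Sopt} and the corollaries in Section \ref{Scor}.

\section{Models and results}\label{Smodel}

\subsection{The models}

We write $|x|=\max_i|x_i|$ and $B_L(x)=\{y:|y-x|\le L\}$. In \eqref{model}, $g>0$, and $\Delta(t)$ is a non-random, Hermitian, $T$-periodic matrix with $\Delta_{xy}=0$ for $|x-y|>1$. As in \cite{DH}, diagonal entries are allowed and translation invariance is not assumed. We put $h=-g\Delta$.

\medskip\noindent\textbf{(RP) Random potential.} The values $v_x$ of $V_\omega$ are i.i.d., with a density $\rho\le1$ supported in $[-M,M]$. This is assumed throughout. Unlike \cite{DH}, we need no smoothness of $\rho$.

\medskip\noindent\textbf{(C1) Smooth driving.} Condition (C2) below holds, and $\Delta_{xy}(t)=f_{xy}(\nu t)$, where $f_{xy}$ is $2\pi$-periodic, of class $C^3$, and $|f_{xy}^{(j)}|\le2$ for $0\le j\le3$. The monochromatic drives of \cite{DH} are included.

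\medskip\noindent\textbf{(C2) $L^2$ driving.} For all $x,y$, we have $\frac1T\int_0^T|\Delta_{xy}(t)|^2dt\le1$.

\medskip
Under (C2), $\int_I|H_{xy}|\le M|I|+g\sqrt{T|I|}$ for $|I|\le T$. On short time intervals, the Dyson series is therefore dominated by a convergent geometric sum over lattice paths. This defines the unitary solution of $i\dot U(t)=H(t)U(t)$, $U(0)=1$. It also shows that $U(t)$ is the strong limit of the propagators $U_\Lambda(t)$ of the restrictions $H_\Lambda$ to finite sets $\Lambda\uparrow\Z^d$. We set $W=U(T)$ and $W_\Lambda=U_\Lambda(T)$.

Constants $C,c>0$ depend only on $d$ and $M$. Constants $C_*$ may also depend on $g$ and $\nu$. All may change from line to line. Schatten norms are written $\|\cdot\|_p$.

\subsection{The Floquet operator}

Let $\T=\R/T\Z$, with the measure $dt$. The Floquet operator is $\hat H=-i\partial_t+H(t)$ on $L^2(\T)\otimes\ell^2(\Z^d)$. In Fourier variables it is the operator of \cite{DH} on $\Z^d\times\Z$, with potential $v_x+k\nu$. Define $H_{\rm eff}$ by $W=e^{-iTH_{\rm eff}}$, taking quasi-energies in $[0,\nu)$. The periodic unitary $U(t)e^{itH_{\rm eff}}$ conjugates $-i\partial_t+H_{\rm eff}$ to $\hat H$, and this fixes the self-adjoint realization of $\hat H$ (see \cite{How}). So $\hat H$ and $W$ have the same spectral types. The eigenvectors of $\hat H$ are the functions $e^{i\lambda t}U(t)\varphi$ with $W\varphi=e^{-i\lambda T}\varphi$.

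For $\Lambda$ finite and $\lambda\in\R$, let $G_\Lambda=(\hat H_\Lambda-\lambda)^{-1}$. By variation of constants, its kernel in the time variable is
\begin{equation}\label{kernel}
ie^{i\lambda(t-s)}\,U_\Lambda(t)\,(1-e^{i\lambda T}W_\Lambda)^{-1}\,U_\Lambda(s)^{-1},\qquad t-T<s<t .
\end{equation}
The determinant of $1-e^{i\lambda T}W_\Lambda$ is an entire function of the potential. It is not identically zero, as one sees by adding a constant to the potential. Hence $G_\Lambda$ exists almost surely for each $\lambda$. Its blocks $G_\Lambda(x,y)$ are operators on $L^2(\T)$, and $P_x$ denotes the projection on the site $x$. Finally, $\mathcal M$ is the set of multiplication operators on $L^2(\T)$ consisting of the constant $g$ and all the entries $h_{xy}$.

\subsection{Results}

\begin{Theo}\label{Tloc}
There is $\epsilon=\epsilon(d,M)>0$ with the following property. Assume one of the following:
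\begin{enumerate}
\item[(a)] (C1) holds, $g\le\epsilon$ and $\nu\ge\exp(-\epsilon\,g^{-1/d}|\ln g|)$;
\item[(b)] (C2) holds, $g\le\epsilon$ and $\nu\ge g^2/\epsilon$;
\item[(c)] (C2) holds and $d=1$, with $g$ and $\nu$ arbitrary.
\end{enumerate}
Then, almost surely, $\hat H$ has pure point spectrum and all its eigenvectors decay exponentially in space. Moreover, for some $\mu=\mu(d,M,g,\nu)>0$,
\begin{equation}\label{DL}
\E\Big(\sup_{t\in\R}\ \sup_{|f|\le1}\big|\langle\delta_x,U(t)f(W)\delta_y\rangle\big|\Big)\le C_*e^{-\mu|x-y|},
\end{equation}
where $f$ runs over Borel functions on the unit circle.
\end{Theo}

For $d\ge2$, the conditions on $\nu$ in (a) and (b) can be improved only in the constant.

\begin{Theo}\label{Topt}
Let $d\ge2$. There is $\epsilon'=\epsilon'(d,\rho)>0$ such that the following holds for $g\le\epsilon'$.
\begin{enumerate}
\item[(a)] Suppose that $\rho$ is bounded below by a positive constant on an interval and vanishes outside it, as for the uniform law. There are real $C^\infty$ functions $f_{xy}$ satisfying (C1) such that, for every $\nu\le\exp(-g^{-1/d}|\ln g|/\epsilon')$, the absolutely continuous spectrum of $\hat H$ is almost surely non-empty.
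\item[(b)] For every $\nu\le\epsilon'g^2$, there is a drive with $|\Delta_{xy}(t)|\le1$ for which the absolutely continuous spectrum of $\hat H$ is almost surely non-empty.
\end{enumerate}
\end{Theo}

\begin{Remark}
Theorem \ref{Topt} shows optimality for the classes (C1) and (C2), not for each drive in them. Our examples act on half of a plane or of a slab, and the one in (a) is not monochromatic. We do not know whether \eqref{LZ} is optimal among monochromatic drives, and we do not determine the thresholds for regularities between $L^2$ and $C^3$.
\end{Remark}

The bound \eqref{DL} turns the power laws in the two corollaries of \cite{DH} into exponentials.

\begin{Cor}\label{C1}
Under the hypotheses of Theorem \ref{Tloc}, for every finitely supported $\phi$,
\[
\E\Big(\sup_{t}\sum_xe^{\mu|x|/2}|(U(t)\phi)(x)|^2\Big)<\infty .
\]
\end{Cor}

\begin{Cor}\label{C2}
Under the hypotheses of Theorem \ref{Tloc}, $\E|H_{\rm eff}(x,y)|\le C_*e^{-\mu|x-y|}$.
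\end{Cor}

\section{Proof of Theorem \ref{Tloc}}\label{Sproof}

We use fractional moments \cite{AM} of Hilbert--Schmidt norms of the blocks $G_\Lambda(x,y)$. The role of the Wegner estimate is played by the next proposition, proved in Section \ref{Sapriori}.

\begin{Prop}[A priori bounds]\label{Papriori}
Assume (C2). Let $\Lambda$ be finite, $x,y\in\Lambda$ and $\lambda\in\R$.
\begin{enumerate}
\item Let $\E_{x,y}$ be the average over $v_x$ and $v_y$ only. If $X,Y$ are Hilbert--Schmidt operators on $L^2(\T)$ that do not depend on $v_x,v_y$, then $\E_{x,y}\|XG_\Lambda(x,y)Y\|_2^{1/2}\le C\|X\|_2^{1/2}\|Y\|_2^{1/2}$.
\item For $m,m'\in\mathcal M$, we have $\E\|mG_\Lambda(x,y)m'\|_2^{1/2}\le C_*$.
\item If $T\ge1$ and all entries of $h$ are bounded by $1$, then $\E\|G_\Lambda\|_2^{1/2}\le C|\Lambda|^2T^{1/2}$.
\end{enumerate}
The same bounds hold if $v_z$ is replaced by $v_z-i$ on a fixed set of sites.
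\end{Prop}

For an integer $L\ge0$, let
\[
\tau_L=\sup\E\|mG_B(x,u)m'\|_2^{1/4},
\]
where the supremum is over $\lambda\in\R$, $m,m'\in\mathcal M$, sites $x,u$ with $|x-u|=L$, and sets $B\subset B_L(x)$ containing them. The following criterion is modelled on \cite{ASFH}.

\begin{Prop}[Finite-volume criterion]\label{Pcrit}
Assume (C2). There is $c_0=c_0(d,M)>0$ such that the conclusions of Theorem \ref{Tloc} hold as soon as, for some $L\ge0$,
\begin{equation}\label{crit}
(L+1)^{2d-2}\,\tau_L\le c_0 .
\end{equation}
The constants in \eqref{DL} then depend on the drive only through $g$, $\nu$ and $L$.
\end{Prop}

It is essential that $c_0$ does not depend on $\nu$. We check \eqref{crit} in three ways, in Sections \ref{Ssmooth} and \ref{SL2}.

\begin{Prop}\label{Psmooth}
Assume (C1) and let $C_1>0$. There is $\epsilon=\epsilon(d,M,C_1)>0$ such that, if $g\le\epsilon$ and $\exp(-\epsilon g^{-1/d}|\ln g|)\le\nu\le C_1g^2$, then \eqref{crit} holds for some $L\le C\ln^2(1/\nu)$.
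\end{Prop}

\begin{Prop}\label{PL2}
Under (C2), $\tau_0\le C\big(g^2(1+T)\big)^{1/4}$.
\end{Prop}

\begin{Prop}\label{P1d}
Let $d=1$ and fix $g,\nu$. Then $\tau_L\to0$ as $L\to\infty$, uniformly over the drives satisfying (C2).
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Tloc}]
Proposition \ref{PL2} gives \eqref{crit} with $L=0$ if $g$ is small and $\nu\ge C_1g^2$, for some $C_1(d,M)$. This proves (b). The rest of the range in (a) is covered by Proposition \ref{Psmooth}. For $d=1$ the prefactor in \eqref{crit} equals $1$, so Proposition \ref{P1d} gives (c).
\end{proof}

\subsection{Proof of the finite-volume criterion}

To pass from one quasi-energy to all of them, we use that Green functions are rational, in the spirit of \cite{ETV,Chu}.

\begin{Lem}\label{Ltwo}
Let $q_1,q_2$ be independent random real trigonometric polynomials of degree at most $n$, with $\PP(q_i(\theta)\ge0)\le p$ for every $\theta$. Then the probability that $q_1(\theta)\ge0$ and $q_2(\theta)\ge0$ for a common $\theta$ is at most $(4n+1)p$.
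\end{Lem}

\begin{proof}
The closed set $S_i=\{q_i\ge0\}$ has at most $2n$ boundary points. If $S_1$ meets $S_2$, then either both are the whole circle, or one contains a boundary point of the other. The first case has probability at most $p$. By independence, the second has probability at most $4np$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcrit}]
Let $\tau(x,y)$ be the supremum of $\E\|mG_\Lambda(x,y)m'\|_2^{1/4}$ over $\Lambda,\lambda,m,m'$. By Proposition \ref{Papriori}, $\tau(x,y)\le C_*$. Let $|x-y|\ge L+2$, $B=\Lambda\cap B_L(x)$ and $\Lambda'=\Lambda\setminus B_{L+1}(x)$. Two applications of the resolvent identity give
\[
mG_\Lambda(x,y)m'=\sum\big[mG_B(x,u)h_{uu'}\big]\,G_\Lambda(u',w)\,\big[h_{ww'}G_{\Lambda'}(w',y)m'\big].
\]
The sum is over pairs of neighbours $u,u'$ and $w,w'$ in $\Lambda$ with $|u-x|=L$, $|u'-x|=|w-x|=L+1$ and $|w'-x|=L+2$. The two brackets are independent of each other and of $v_{u'},v_w$. Part 1 of Proposition \ref{Papriori} and Jensen's inequality yield
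\[
\tau(x,y)\le C(L+1)^{2d-2}\tau_L\max_{|w'-x|=L+2}\tau(w',y).
\]
With $c_0=1/(2C)$, iteration gives $\tau(x,y)\le C_*2^{-|x-y|/(L+2)}$.

Now let $r=|x-y|\ge3$ and $B=B_{\lfloor r/3\rfloor}(x)$, and put
\[
F_x(\lambda)=\sum_{u\in B,\,u'\notin B}\|G_B(x,u)h_{uu'}\|_2^2,
\]
with $F_x=\infty$ on the spectrum of $\hat H_B$. Define $F_y$ in the same way; it is independent of $F_x$. We have $\E F_x(\lambda)^{1/8}\le C_*\delta$, where $\delta=e^{-\mu_1r}$ and $\mu_1>0$. Hence $\PP(F_x(\lambda)\ge\delta)\le C_*\delta^{1/2}$. By \eqref{kernel} and Cramer's rule, $(F_x-\delta)|\det(1-e^{i\lambda T}W_B)|^2$ extends to a trigonometric polynomial in $\lambda T$ of degree at most $|B|$. It is negative exactly where $F_x<\delta$. By Lemma \ref{Ltwo}, outside an event of probability $C_*r^d\delta^{1/2}$,
\begin{equation}\label{either}
\min\big(F_x(\lambda),F_y(\lambda)\big)<\delta\qquad\text{for all }\lambda\in\R .
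\end{equation}

Assume \eqref{either}, and let $\Lambda$ contain both boxes. If $\hat H_\Lambda\psi=\lambda\psi$ and $F_x(\lambda)<\delta$, then $\psi(x)=-\sum G_B(x,u)h_{uu'}\psi(u')$ in $L^2(\T)$. Therefore
\begin{equation}\label{eig}
\|\psi(x)\|^2\le C\delta\sum_{|u'-x|\le r}\|\psi(u')\|^2 .
\end{equation}
Take an orthonormal eigenbasis $\varphi_j$ of $W_\Lambda$, with quasi-energies $\lambda_j$, and let $\psi_j(t)=e^{i\lambda_jt}U_\Lambda(t)\varphi_j$. Put
\[
s_x(t)=\Big(\sum_{j:\,F_x(\lambda_j)<\delta}|\psi_j(x,t)|^2\Big)^{1/2}\le1 .
\]
Summing \eqref{eig} over $j$ gives $\int_0^Ts_x^2\le C\delta r^dT$. Also, $s_x(t)$ is the norm of a fixed projection of $U_\Lambda(t)^{-1}\delta_x$, and the time derivative of this vector has norm $\|H_\Lambda(t)\delta_x\|$. So $|s_x(t)-s_x(t')|\le C_*|t-t'|^{1/2}$, and it follows that $\sup s_x^4\le C_*\delta r^d$. The same holds at $y$. Expanding in the basis $\varphi_j$, and using \eqref{either} and the Cauchy--Schwarz inequality, we get
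\[
|\langle\delta_x,U_\Lambda(t)f(W_\Lambda)\delta_y\rangle|\le s_x(t)+s_y(0)\le C_*(\delta r^d)^{1/4}\qquad(|f|\le1).
\]
For continuous $f$ we can let $\Lambda\uparrow\Z^d$. The result bounds the total variation of a complex measure, so it extends to Borel $f$. This proves \eqref{DL}.

By \eqref{DL}, almost surely $\sum_x\sup_n|W^n(x,y)|<\infty$ for every $y$. The orbits $\{W^n\delta_y\}$ are then precompact, so $W$ has pure point spectrum. By the Borel--Cantelli lemma, almost surely, for each $x$, \eqref{either} holds for all but finitely many $y$. Inequality \eqref{eig} also holds for a normalized eigenvector $\psi$ of $\hat H$. It gives $\min(\|\psi(x)\|^2,\|\psi(y)\|^2)\le Ce^{-\mu_1|x-y|}$ for those $y$. Choosing $x$ with $\psi(x)\ne0$ shows that $\psi$ decays exponentially.
\end{proof}

\section{A priori bounds}\label{Sapriori}

Part 1 of Proposition \ref{Papriori} is a form of the averaging lemma of \cite{AENSS}. We include a short proof.

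\begin{proof}[Proof of part 1]
By Fatou's lemma we may replace $\lambda$ by $\lambda+i\eta$, provided the bounds are uniform in $\eta>0$. Let $P$ be the projection on the sites $\{x,y\}$. Write $v_x=\alpha+\beta$ and $v_y=\alpha-\beta$, with $\beta=0$ if $x=y$. Then $\alpha$ enters $\hat H_\Lambda$ only through the term $\alpha P$.

For $\phi=P\phi\neq0$, let $\psi=G_\Lambda\phi$ and $F(\alpha)=\langle\phi,\psi\rangle$. The function $F$ is bounded and analytic for $\im\alpha\le0$, and there
\[
\im F\ge\eta\|\psi\|^2+|\im\alpha|\,\|P\psi\|^2 .
\]
Since $|F|\le\|\phi\|\|P\psi\|$, we get $|F(-i)|\le\|\phi\|^2$. The harmonic function $\re(-iF)^{1/2}$ is at least $|F/2|^{1/2}$. The Poisson formula at $-i$ therefore gives $\int_{-M}^M|F|^{1/2}d\alpha\le C\|\phi\|$. By polarization and integration over $|\beta|\le M$,
\begin{equation}\label{scalar}
\E_{x,y}|\langle a,G_\Lambda(x,y)b\rangle|^{1/2}\le C\|a\|^{1/2}\|b\|^{1/2},\qquad a,b\in L^2(\T).
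\end{equation}

Let $\xi,\xi'$ be independent sequences of standard Gaussian coordinates in an orthonormal basis of $L^2(\T)$. If $Z$ is Hilbert--Schmidt, then $|\langle\xi,Z\xi'\rangle|$ has second moment $\|Z\|_2^2$ and fourth moment at most $C\|Z\|_2^4$. By H\"older's inequality, its moment of order $1/2$ is at least $c\|Z\|_2^{1/2}$. Apply \eqref{scalar} to $a=X^*\xi$ and $b=Y\xi'$, and average over $\xi,\xi'$.
\end{proof}

\begin{proof}[Proof of parts 2 and 3]
Let $R=(-i\partial_t-\lambda-i)^{-1}$ on $L^2(\T)$. Its kernel has modulus $e^{-(t-s)}/(1-e^{-T})$ for $0<t-s<T$. So $\|aRb\|_2\le C_*\|a\|_{L^2}\|b\|_{L^2}$ for any functions $a,b$. Also $\|R\|\le1$, and $\|R\|_2^2\le CT$ if $T\ge1$. With $H'=H_\Lambda+i$,
\begin{equation}\label{smoothing}
G_\Lambda=R-G_\Lambda H'R=R-RH'R+RH'G_\Lambda H'R .
\end{equation}
Multiply the $(x,y)$ block of the last expression by $m$ and $m'$. The first two terms have Hilbert--Schmidt norm at most $C_*$. The third is a sum of at most $C$ terms $XG_\Lambda(x',y')Y$, with $|x'-x|\le1$ and $|y'-y|\le1$, multiplied by bounded random scalars. Here $X,Y$ are deterministic and $\|X\|_2,\|Y\|_2\le C_*$. So part 2 follows from part 1.

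In the setting of part 3 we omit $m,m'$. All these Hilbert--Schmidt norms are then at most $C\sqrt T$, which gives $\E\|G_\Lambda(x,y)\|_2^{1/2}\le C\sqrt T$. Now sum over $x,y$.
\end{proof}

\section{Smooth driving (C1)}\label{Ssmooth}

We prove Proposition \ref{Psmooth}. Throughout this section $g$ is small, so $\nu\le C_1g^2\le g$ is small too. Set
\[
n=\lceil10\log_2(1/\nu)\rceil,\qquad \ell=\Big\lceil50\,\frac{\ln\nu}{\ln g}\Big\rceil\ge50,\qquad L=\ell(n+3).
\]
Then $2^{-n}\le\nu^{10}$, $g^{\ell/5}\le\nu^{10}$ and $L\le C\ln^2(1/\nu)$. Fix $\lambda,x,u,B$ as in the definition of $\tau_L$.

We work in Fourier variables, on $\ell^2(B\times\Z)$. By (C1), the absolute row and column sums of $h$ are at most $b:=Cg$, and we take $b\ge g$. The lower bound on $\nu$ is used only through
\begin{equation}\label{subcrit}
20\,b\,(2\ell+1)^d\le1,
\end{equation}
which holds for small $\epsilon$ because $\ell\le50\epsilon g^{-1/d}+1$.

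Let $h^s$ consist of the harmonics of $h$ of order at most $k_*=g/(n\nu)\ge1$, and let $G^s$ be the corresponding resolvent in $B$. By (C1), Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{fast}
\|h-h^s\|\le Cgk_*^{-5/2}.
\end{equation}
We have $(G^s)^{-1}=D+h^s$ with $D(y,k)=v_y+k\nu-\lambda$. Along a path of fewer than $n$ steps of $h^s$, the quantity $k\nu$ varies by at most $g$.

\subsection{Clusters of resonant sites}

Join $y,y'\in B$ if $|y-y'|\le\ell$ and $|v_y-v_{y'}|\le5b$. Let $\mathcal C$ be the union of the components of this graph that meet $B_\ell(x)$. Let $\mathcal E$ be the event that:
\begin{enumerate}
\item[(i)] $\mathcal C\subset B_{\ell(n+1)}(x)$;
\item[(ii)] for every $E\in\R$, every self-avoiding path of $\ell$ sites in $B$, with steps of length one, has at least $\ell/2$ sites $y$ with $|v_y-E|>2\sqrt g$.
\end{enumerate}
If (i) fails, the graph has a self-avoiding path of $n$ edges starting in $B_\ell(x)$. By \eqref{subcrit}, this has probability at most
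\[
(2\ell+1)^d\big(10b(2\ell+1)^d\big)^n\le(2\ell+1)^d2^{-n}.
\]
If (ii) fails, more than $\ell/2$ sites of some path have potentials within $4\sqrt g$ of one another. This has probability at most $|B|3^{d\ell}2^\ell(8\sqrt g)^{\ell/2-1}\le|B|g^{\ell/5}$. Thus
\begin{equation}\label{badprob}
\PP(\mathcal E^c)\le CL^d\nu^{10}.
\end{equation}

\begin{Lem}\label{Lcluster}
On $\mathcal E$, we have $\|G^s(x,u)\|\le C\nu^8(1+\|G^s\|)^2$.
\end{Lem}

\begin{proof}
Let $\Pi$ be the projection on the finite set of resonant points $\{|D|\le2b\}$, and let $\mathcal N$ be the complement of this set. Let $G_{\mathcal N}$ be the inverse of the restriction of $D+h^s$ to $\mathcal N$, extended by zero. Its Neumann series converges, and $\|G_{\mathcal N}\|\le1/b$. The Schur complement formula reads
\begin{equation}\label{schur}
G^s=G_{\mathcal N}+J^*F^{-1}J,\qquad J=\Pi(1-h^sG_{\mathcal N}),\qquad F=\Pi(D+h^s-h^sG_{\mathcal N}h^s)\Pi .
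\end{equation}
Here $\|J\|\le2$ and $F^{-1}=\Pi G^s\Pi$.

The Neumann series expresses the off-diagonal entries of $G_{\mathcal N}$, $J$ and $F$ as sums over paths in $B\times\Z$ whose interior points lie in $\mathcal N$. A path contributes at most
\[
\frac1b\ \prod_{\text{steps}}\frac{|h^s(\hat y,\hat y')|}{b}\ \prod_{\text{interior points}}\frac b{|D(\hat y)|}.
\]
The first product sums to at most $1$ over the paths with a given number of steps and a given initial (or final) point. Each factor of the second product is at most $1/2$.

Call a path \emph{long} if it has at least $n$ steps, or if its ends are at spatial distance more than $\ell$. Consider a long path with fewer than $n$ steps, starting at the harmonic $k_0$. After loop erasure, its projection on $B$ has at least $\ell$ interior sites. By (ii) with $E=\lambda-k_0\nu$, at least $\ell/2$ interior points of the path have $|D|\ge\sqrt g$. So the long paths from, or to, a given point contribute at most
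\[
b^{-1}\Big(\sum_{j\ge n}2^{1-j}+n(b/\sqrt g)^{\ell/2}\Big)\le b^{-1}(4+n)\nu^{10}\le\nu^8 .
\]

Write $\Pi=\Pi_1+\Pi_2$, where $\Pi_1$ is the part over $\mathcal C$. We claim that only long paths contribute to
\[
P_xG_{\mathcal N}P_u,\qquad \Pi_2JP_x,\qquad \Pi_1JP_u,\qquad \Pi_1F\Pi_2 .
\]
For the first three this follows from $B\cap B_\ell(x)\subset\mathcal C$ and (i). For the last, a path that is not long and joins resonant points over $y$ and $y'$ has $|y-y'|\le\ell$ and $|v_y-v_{y'}|\le4b+g$. So $y$ and $y'$ lie in the same component. By the Schur test, all four operators have norm at most $\nu^8$.

Since $[F^{-1},\Pi_1]=-F^{-1}[F,\Pi_1]F^{-1}$, we get $\|\Pi_1F^{-1}\Pi_2\|\le\nu^8\|G^s\|^2$. Inserting $\Pi_1+\Pi_2$ on both sides of $F^{-1}$ in \eqref{schur} proves the lemma.
\end{proof}

\subsection{Verification of the criterion}

The spectrum of $(G^s)^{-1}$ consists of $|B|$ arithmetic progressions of step $\nu$. Hence $\|G^s\|\ge2/\nu$ and $\|G^s\|_{3/2}\le C|B|^{2/3}\|G^s\|$. The inequality $\|Z\|_2\le\|Z\|^{1/4}\|Z\|_{3/2}^{3/4}$ and Lemma \ref{Lcluster} give
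\[
\|G^s(x,u)\|_2\le C|B|^{1/2}\nu^2\|G^s\|^{5/4}\qquad\text{on }\mathcal E .
\]
Under (C1) the elements of $\mathcal M$ are bounded by $2g$. Using $G_B=G^s-G^s(h-h^s)G_B$ and \eqref{fast}, we obtain
\[
\|mG_B(x,u)m'\|_2\le C|B|^{1/2}\nu^2\|G^s\|^{5/4}+1_{\mathcal E^c}\|G^s\|_2+Cg^3k_*^{-5/2}\|G^s\|\,\|G_B\|_2 .
\]
Part 3 of Proposition \ref{Papriori} applies to both $G^s$ and $G_B$. Together with H\"older's inequality and \eqref{badprob}, it gives
\[
\tau_L\le CL^C\Big[(\nu^2T^{5/4})^{1/4}+\nu^5T^{1/4}+(g^3k_*^{-5/2}T^2)^{1/4}\Big]\le CL^{C}\nu^{1/8},
\]
because $g^3k_*^{-5/2}T^2=4\pi^2g^{1/2}n^{5/2}\nu^{1/2}$. Since $L\le C\ln^2(1/\nu)$, condition \eqref{crit} holds for small $g$. This proves Proposition \ref{Psmooth}. \qed

\section{$L^2$ driving (C2)}\label{SL2}

\subsection{Arbitrary dimension}

\begin{proof}[Proof of Proposition \ref{PL2}]
For $B=\{x\}$, the kernel \eqref{kernel} has constant modulus $|1-e^{i(\lambda'-v_x)T}|^{-1}$, where $\lambda'=\lambda-\frac1T\int_0^Th_{xx}$. Elements of $\mathcal M$ have $L^2(\T)$ norm at most $g\sqrt T$. Hence
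\[
\|mG_{\{x\}}(x,x)m'\|_2\le\frac{g^2T}{|1-e^{i(\lambda'-v_x)T}|}\le\frac{\pi g^2}{2\operatorname{dist}(v_x,\lambda'+\nu\Z)} .
\]
By (RP), the distance in the denominator is less than $s$ with probability at most $C(1+T)s$. Its moment of order $-1/4$ is therefore at most $C(1+T)^{1/4}$.
\end{proof}

\subsection{One dimension}

We send a wave into a long sample and look at the reflected wave. Some site of the sample has little influence on the conditional mean of the reflected wave. By analyticity, the same is true when that site is given a large imaginary potential, and such a site reflects almost everything. Absorbing sites and analyticity in the potential are also used in the preprint \cite{OAI}, which treats the static two-dimensional model.

\begin{proof}[Proof of Proposition \ref{P1d}]
All bounds below are uniform in $\Lambda$, $\lambda$, the sites and the drive. A random variable is called \emph{tight} if it is bounded in probability with this uniformity.

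\emph{Step 1: reduction to a transmission estimate.} For $|x-y|\ge2$, \eqref{smoothing} bounds $\|mG_\Lambda(x,y)m'\|_2$ by $C_*\max\|G_\Lambda(x',y')\|$, over $|x'-x|\le1$ and $|y'-y|\le1$. Its moment of order $1/2$ is bounded. So it suffices to show that $\|G_\Lambda(x,y)\|\to0$ in probability as $|x-y|\to\infty$. After a translation and a reflection we consider $G_\Lambda(L,0)$. We may assume $[0,L]\subset\Lambda$, since otherwise this block vanishes.

Write $G=G_\Lambda$. Let $G'$ be the resolvent with $v_L$ replaced by $v_L-i$, and let $\tilde G$ be the resolvent in which $v_0$ is also replaced by $v_0-i$. Put $X=\tilde G(L,0)$. The resolvent identity gives
\[
G(L,0)=\big(1-iG(L,L)\big)\,X\,\big(1-iG'(0,0)\big),
\]
and the outer factors have tight norms by Proposition \ref{Papriori}. By the first identity in \eqref{smoothing} and the same proposition, $X=YR$ with $\|Y\|$ tight. Thus $\|X\|^2=\|XR^*Y^*\|\le\|XR^*\|_2\|Y\|$. As $R$ is deterministic and $\|R\|_2\le C_*$, it remains to show that
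\begin{equation}\label{trans}
\sup_{\|\phi\|=1}\E\|X\phi\|^2\to0\qquad(L\to\infty).
\end{equation}

\emph{Step 2: the reflected wave.} Fix a unit vector $\phi\in L^2(\T)$. Let $\psi=\tilde G(\phi\otimes\delta_0)$ and $\xi=\phi+2i\psi(0)$. For $0<n<L$, we also allow $v_n$ to take a complex value $z$ with $\im z\le0$. Taking the imaginary part of $\langle\phi,\psi(0)\rangle$ gives
\begin{equation}\label{flux}
\|\xi\|^2+4\|\psi(L)\|^2+4|\im z|\,\|\psi(n)\|^2=1 .
\end{equation}
Note that $\psi(L)=X\phi$. For almost all values of the other variables, $\xi$ is meromorphic in $z$ by \eqref{kernel}. By \eqref{flux}, it has no pole with $\im z\le0$.

The martingale $\xi_n=\E(\xi\mid v_j,\,j\le n)$ takes values in the unit ball of $L^2(\T)$. So there is $n$ with $0<n<L$ and $\E\|\xi_n-\xi_{n-1}\|^2\le1/(L-1)$. Fix $v_j$ for $j<n$, and let $\Phi(z)$ be the average of $\xi$ over $(v_j)_{j>n}$ when $v_n=z$. The function $\Phi$ is analytic in the lower half-plane, continuous up to the boundary, and bounded by $1$.

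Let $\sigma^2=\int\|\Phi(v)-\xi_{n-1}\|^2\rho(v)dv$. The set of $v\in[-M,M]$ with $\|\Phi(v)-\xi_{n-1}\|\le2\sigma$ has probability at least $3/4$, hence Lebesgue measure at least $3/4$. Its harmonic measure seen from $-i\kappa$, $\kappa>0$, is at least some $\omega=\omega(\kappa,M)\in(0,1)$. Since $\ln\|\Phi-\xi_{n-1}\|$ is subharmonic and at most $\ln2$, we get $\|\Phi(-i\kappa)-\xi_{n-1}\|\le2\sigma^\omega$. Therefore
\begin{equation}\label{twoconst}
\E\|\Phi(-i\kappa)-\xi_{n-1}\|\le2(L-1)^{-\omega/2}.
\end{equation}

\emph{Step 3: a strong absorber reflects.} Let $\xi^-$ be defined like $\xi$, but in the volume $\Lambda^-=\Lambda\cap(-\infty,n)$. It depends only on $(v_j)_{j<n}$, and $\|\xi^-\|=1$ by the analogue of \eqref{flux}. By the resolvent identity,
\[
\xi-\xi^-=-2i\,\tilde G_{\Lambda^-}(0,n-1)h_{n-1,n}\,\psi(n).
\]
The variable $Z=\|\tilde G_{\Lambda^-}(0,n-1)h_{n-1,n}\|$ is tight and depends only on $(v_j)_{j<n}$. For $z=-i\kappa$, \eqref{flux} gives $2\|\psi(n)\|\le\kappa^{-1/2}$. Hence $\|\Phi(-i\kappa)\|\ge1-\min(1,Z\kappa^{-1/2})$. Since $\E\|\xi\|\ge\E\|\xi_{n-1}\|$, \eqref{flux} and \eqref{twoconst} yield
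\[
4\E\|X\phi\|^2=1-\E\|\xi\|^2\le2(1-\E\|\xi\|)\le2\E\min(1,Z\kappa^{-1/2})+4(L-1)^{-\omega/2}.
\]
Letting $L\to\infty$ and then $\kappa\to\infty$ proves \eqref{trans}.
\end{proof}

\section{Proof of Theorem \ref{Topt}}\label{Sopt}

\subsection{Four-step drives}

Choose disjoint subsets of $\Z^d$, called \emph{cells}, with $N$ sites each and labelled by $z\in\Z^2$. In this section, the coordinates of a site, distances and boxes refer to the labels of the cells, and $B_L=B_L(0)$. A cell is \emph{even} if $z_1+z_2$ is even. Let $e_1,\dots,e_4$ be $(1,0),(0,1),(-1,0),(0,-1)$.

A \emph{four-step drive} vanishes on $[0,T/2]$ and then has four steps of length $T/8$. In step $j$, each even cell $z$ is paired with $z+e_j$, and $h$ acts within each pair. The evolution of a pair during a step is a \emph{gate}. It depends only on the potential in that pair.

For a set $B$ of cells, $W_B$ now denotes the evolution over one period on the sites of $B$, when only the pairs contained in $B$ are driven. It has range at most $4$. We write $\Wb=W_{\Z^2}$ and $\HH=\{z_2\ge0\}$. In our examples only the pairs in $\HH$ are driven, so that $W$ is the direct sum of $W_\HH$ and a diagonal operator.

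The following observation of \cite{RLBL} is checked by following the four steps. Suppose each gate exchanges its two cells. In $\Z^2$, every cell then returns to its place after one period. In $\HH$ the same is true, except that each even cell $z$ with $z_2=0$ moves to $z+2e_1$.

\begin{Prop}\label{Pedge}
There is $L_0=L_0(M)$ with the following property. Consider a four-step drive with $T\ge2$, and an integer $L\ge\max(L_0,N)$. Assume:
\begin{enumerate}
\item[(E1)] For each $z$, with probability at least $1-L^{-300}$, there is a set of sites $Y$ with $B_L(z)\subset Y\subset B_{2L}(z)$ and $\|[\Wb,1_Y]\|\le L^{-300}$.
\item[(E2)] With probability at least $1/2$, there are sets of sites $Y,Y_+,Y_-$ in $\HH$ such that $B_{20L}\cap\HH\subset Y\subset B_{40L}$, $Y_\pm\subset B_2(\pm20Le_1)$, $Y_+\ne\emptyset$, and
\[
\|W_\HH1_YW_\HH^*-1_Y-1_{Y_+}+1_{Y_-}\|\le L^{-300}.
\]
\end{enumerate}
Then the absolutely continuous spectrum of $W_\HH$ is almost surely non-empty.
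\end{Prop}

We need a classical fact, which goes back to \cite{CP}.

\begin{Lem}\label{Ltrace}
Let $S$ be a unitary operator with purely singular spectrum on a separable space, and let $Q$ be bounded. If $S^*QS-Q$ is trace class, then its trace is zero.
\end{Lem}

\begin{proof}
Let $(\phi_i)$ be an orthonormal basis. Choose finitely many disjoint arcs $I_j$, of total length at most $n^{-2}$, that carry all but $1/n$ of the spectral measure of each of $\phi_1,\dots,\phi_n$. Let $F_n$ be the sum over $j$ of the projections on $\operatorname{span}\{1_{I_j}(S)\phi_i:i\le n\}$. Then $F_n\to1$ strongly, and $\|[S,F_n]\|_1\le\sum_j2n|I_j|\to0$. Hence
\[
\Tr(S^*QS-Q)=\lim_n\Tr F_n(S^*QS-Q)=\lim_n\Tr(SF_nS^*-F_n)Q=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pedge}]
\emph{Step 1: Wegner estimate.} For a finite set $B$ of $|B|$ cells, $|\zeta|=1$ and $\Gamma>1$, we claim that
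\begin{equation}\label{wegner}
\PP\big(\|(1-\zeta W_B)^{-1}\|>\Gamma\big)\le CN|B|/\Gamma .
\end{equation}
Let $\zeta'=(1-1/\Gamma)\zeta$ and $\psi=(1-\zeta'W_B)^{-1}\delta_x$. For $\im v_x\le0$ the operator $W_B$ is a contraction. So
\[
p_x:=2\re\psi(x)-1=\|\psi\|^2-\|\zeta'W_B\psi\|^2
\]
is a bounded non-negative harmonic function of $v_x$. At $v_x=-i$, the undriven half period gives $p_x\ge(1-e^{-T})|\psi(x)|^2$, which forces $p_x\le8$. By the Poisson formula, $\E p_x\le C$. For real potentials, $\sum_xp_x=\sum_j(1-|\zeta'|^2)/|1-\zeta'w_j|^2$, where $w_j$ are the eigenvalues of $W_B$. This sum is at least $\Gamma/4$ on the event in \eqref{wegner}. Markov's inequality proves the claim.

\emph{Step 2: localization in the bulk.} Proposition \ref{Pcrit} is of no use here, because subdomains carry edge states. We use a simple multiscale analysis \cite{FS} instead. Let $\partial B$ be the set of cells of $B$ within distance $4$ of its complement, and let $\partial^+B$ be the $4$-neighbourhood of $\partial B$. If $B\subset B'$, the rows of $W_B$ and $W_{B'}$ agree on $B\setminus\partial B$. So if $(1-\zeta W_{B'})\psi$ vanishes on $B$, then for every $X\subset B$,
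\begin{equation}\label{gri}
\|1_X\psi\|\le2\|1_X(1-\zeta W_B)^{-1}1_{\partial B}\|\,\|1_{\partial^+B}\psi\| .
\end{equation}
Fix $|\zeta|=1$. Call $B=B_{3l}(z)$ \emph{good} if $\|1_{B_l(z)}(1-\zeta W_B)^{-1}1_{\partial B}\|\le l^{-130}$. We show by induction that, for $l=20^kL$, each such box is good with probability at least $1-l^{-36}$.

Let $l=L$. With $Y$ as in (E1) we have $[W_B,1_Y]=[\Wb,1_Y]$. Hence
\[
\|1_Y(1-\zeta W_B)^{-1}(1-1_Y)\|\le L^{-300}\|(1-\zeta W_B)^{-1}\|^2,
\]
and \eqref{wegner} with $\Gamma=L^{40}$ gives the claim.

To pass from $l$ to $20l$, take the centre at $0$. For $r\in\{20l,28l,36l\}$, cover $\partial^+B_r$ by at most $C$ boxes $B_l(z)$ with $|z|=r$. Call $r$ good if all the corresponding boxes $B_{3l}(z)$ are good. These three events are independent. Outside an event of probability $Cl^{-72}+Cl^{-37}\le(20l)^{-36}$, two of the radii are good, and the resolvents in $B_{20l},B_{28l},B_{36l},B_{60l}$ have norm at most $l^{40}$. Let $\psi=(1-\zeta W_{B_{60l}})^{-1}\phi$, where $\phi$ is a unit vector supported in $\partial B_{60l}$. For a good $r$, \eqref{gri} applied to $B_r$ and then to the small boxes gives
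\[
\|1_{B_r}\psi\|\le Cl^{40-130}\|1_{B_{r+4l}}\psi\| .
\]
Using this twice, we get $\|1_{B_{20l}}\psi\|\le Cl^{-180}l^{40}\le(20l)^{-130}$. This completes the induction.

Let $x,y$ be sites with $|x-y|>6L$, and choose $l=20^kL$ with $6l<|x-y|\le120l$. The boxes of radius $3l$ around them are disjoint and have at most $Cl^3$ sites. For a good box, the operator in the definition has squared Hilbert--Schmidt norm less than $l^{-250}$. We apply Lemma \ref{Ltwo} as in the proof of \eqref{either}. Outside an event of probability $Cl^{-33}$, for every $\zeta$, this bound holds for one of the two boxes. For a large finite $B'$, apply \eqref{gri} to an orthonormal eigenbasis of $W_{B'}$. The eigenvectors for which the bound holds at $x$ have total weight at most $Cl^{3-250}$ at $x$, and the others have total weight at most $Cl^{3-250}$ at $y$. The Cauchy--Schwarz inequality and the limit $B'\uparrow\Z^2$ give
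\begin{equation}\label{bulk}
\E\sup_{n\in\Z}|\Wb^n(y,x)|\le C|x-y|^{-33},\qquad|x-y|>6L .
\end{equation}

\emph{Step 3: the edge current.} Let $Q$ be the projection on $\{z_1\ge0\}$. Let $\bar Q$ be a weak limit point of $\frac1n\sum_{k<n}\Wb^{-k}Q\Wb^k$; time averages of this kind appear in \cite{EGS}. Then $\bar Q$ commutes with $\Wb$, and
\[
\|(\bar Q-Q)\delta_x\|\le a(x):=\sum_{y:\,|y-x|\ge|x_1|}\sup_n|\Wb^n(y,x)| .
\]
Let $\Sigma=\{|z_2|\le8\}$ and $\Sigma'=\Sigma\cap\{|z_1|\ge10L\}$. By \eqref{bulk}, $\E\sum_{x\in\Sigma'}a(x)\le CN^2L^{-30}$. So, with probability at least $1/4$, the event in (E2) occurs and
\begin{equation}\label{tail}
\|(\bar Q-Q)1_{\Sigma'}\|_1\le\sum_{x\in\Sigma'}a(x)\le1/L .
\end{equation}

We work on this event. Let $\chi=1_\HH$ and $Q_+=\chi\bar Q\chi$, and extend $W_\HH$ by zero. The operators $E=\chi(W_\HH-\Wb)$ and $E'=(W_\HH-\Wb)\chi$ have range at most $4$ and are supported in $\Sigma\times\Sigma$. Since $[\Wb,\bar Q]=0$,
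\[
[W_\HH,Q_+]=[E\chi,Q]+E(\bar Q-Q)\chi-\chi(\bar Q-Q)E' .
\]
The first term is supported in $B_{12}$, and the other two are trace class by \eqref{tail}. So
\[
\mathcal J:=W_\HH^*Q_+W_\HH-Q_+=-W_\HH^*[W_\HH,Q_+]
\]
is trace class. Since $Y\supset B_{20L}\cap\HH$, the same formula and \eqref{tail} give $|\Tr(1-1_Y)\mathcal J|\le4/L$. The error operator in (E2) has rank at most $CL^3$, and $Y_\pm\subset\Sigma'$. Therefore
\[
\Tr1_Y\mathcal J=\Tr(W_\HH1_YW_\HH^*-1_Y)Q_+=|Y_+|+O(1/L).
\]
Hence $\Tr\mathcal J\neq0$. By Lemma \ref{Ltrace}, $W_\HH$ has absolutely continuous spectrum with probability at least $1/4$.

Changing finitely many $v_x$ changes $W_\HH$ by an operator of finite rank. By the Birman--Krein theorem, this preserves the absolutely continuous spectrum. Kolmogorov's zero--one law completes the proof.
\end{proof}

\subsection{Bounded driving: proof of Theorem \ref{Topt}(b)}

The cells are the single sites of a coordinate plane. During a step, put $h_{xy}(t)=ge^{i\varphi(t)}=\overline{h_{yx}(t)}$ on each pair $(x,y)$, where $\dot\varphi$ increases linearly from $-4M$ to $4M$. After a diagonal gauge transformation, and up to a scalar, the Hamiltonian of the pair is
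\[
\begin{pmatrix}D/2&g\\ g&-D/2\end{pmatrix},\qquad D=v_x-v_y+\dot\varphi,\qquad\dot D=64M/T .
\]
Let $\omega=(D^2+4g^2)^{1/2}$, and define $\theta\in(0,\pi)$ by $\cot\theta=D/(2g)$. With the dynamical phases removed, the amplitudes in the instantaneous eigenbasis obey
\[
\dot c_\pm=\pm\tfrac12\dot\theta\,e^{\pm i\int\omega}c_\mp .
\]
The function $|\dot\theta|/\omega=2g\dot D/\omega^3$ is unimodal with maximum $\dot D/(4g^2)$, and $\int|\dot\theta|\le\pi$. One integration by parts shows that $c_\pm$ change by at most $C\nu/g^2$.

We have $D\le-2M$ at the start and $D\ge2M$ at the end. At both times the eigenvectors are within $Cg$ of $\delta_x$ and $\delta_y$, up to sign, and their order is reversed. So for every potential, each gate is within $C(g+\nu/g^2)$ of the exchange of $x$ and $y$ multiplied by a diagonal unitary. Take $L=L_0$ and $\epsilon'$ small. Then (E1) holds with $Y=B_L(z)$, and (E2) holds with $Y=B_{20L}\cap\HH$, $Y_+=\{(20L+2,0)\}$ and $Y_-=\{(-20L,0)\}$. Proposition \ref{Pedge} applies. \qed

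\subsection{Smooth driving: proof of Theorem \ref{Topt}(a)}

Let $\rho\ge\rho_0>0$ on $[v_-,v_+]$ and $\rho=0$ elsewhere. We first fix a large integer $n$, depending on $\rho_0$, and then take $g$ small. Constants $C_n$ may depend on $n$. Let $\delta=c_ng$, with $c_n>0$ fixed below, and let $\ell=\lceil(n^3\delta)^{-1/d}\rceil$. Then $n^{-3}\le\ell^d\delta\le2n^{-3}$.

Tile the slab $\Z^2\times[0,\ell)^{d-2}$ by \emph{cubes} of side $\ell$. A square of $n^2\times n^2$ cubes is a \emph{block}, and two adjacent blocks form a cell, so that the cells tile the slab as a rectangular array. Put $L=N=2n^4\ell^d$, so that $1/\delta\le L\le C_n/g$. In an energy window of width $\delta$, a cube typically has no level, while a block has about $n$ levels. The \emph{ground site} of a block is its site of lowest potential.

\paragraph{Sweeps.}
Let $X$ be a cube, and let $\Gamma\supset X$ be a connected set of sites inside a pair of cells. Assume that $\Gamma$ has a nearest-neighbour spanning tree of diameter at most $C_n\ell$, and let $\mathcal A$ be the adjacency matrix of this tree. Put $\beta=L^{-305}$. For $u_0,u_1\in\{0,\pm\delta\}$, a \emph{sweep} is the drive $h=u(t)1_X+\eta(t)\mathcal A$, in which $(u,\eta)$ follows the segments
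\[
(0,0)\to(u_0,0)\to(u_0,\beta^2)\to(u_1,\beta^2)\to(u_1,0)\to(0,0).
\]
Each segment takes a time $T/C_n$ and is traversed with a fixed $C^\infty$ profile, constant near its ends.

Let $\pi(X,\Gamma;u_0,u_1)$ be the permutation of $\Gamma$ that sends, for each $j$, the site with the $j$-th smallest value of $v+u_01_X$ to the site with the $j$-th smallest value of $v+u_11_X$. Exchanging $u_0$ and $u_1$ inverts it.

\begin{Lem}\label{Lsweep}
Suppose that
\begin{equation}\label{generic}
|v_a-v_b-u|\ge\beta\qquad\text{for all sites $a\ne b$ of the pair and all }u\in\{0,\pm\delta\}.
\end{equation}
Then the evolution during the sweep is within $\nu\beta^{-C_n\ell}$ of the permutation $\pi(X,\Gamma;u_0,u_1)$ multiplied by a diagonal unitary.
\end{Lem}

\begin{proof}
On the first and last segments the evolution is diagonal. On the other three we use the adiabatic theorem \cite{JRS} in the following form. Let $H(s)$, $0\le s\le1$, be Hermitian matrices with $\|H'\|,\|H''\|\le C$ and with all eigenvalue gaps at least $\gamma\in(0,1]$. Then the evolution of duration $T_1$ maps the $j$-th initial eigenvector to the $j$-th final one, up to a phase and an error $C/(T_1\gamma^3)$. As $|\Gamma|\le2L$, it suffices to show that all gaps are at least $\beta^{C_n\ell}$.

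Write $H=D+\eta\mathcal A$ on $\Gamma$, with $D$ diagonal, and suppose that $[E,E+\gamma]$ contains two eigenvalues. Then there is a unit vector $\psi$ with $\|(H-E)\psi\|\le\gamma$ that vanishes at any one prescribed site. Let $S=\{a:|D_a-E|<\beta/2\}$. By \eqref{generic}, $S$ has at most one site in $X$ and at most one outside $X$. If $\eta<\beta^2$, then $u\in\{u_0,u_1\}$ and so $|S|\le1$. The restriction of $H-E$ to any subset $\Omega$ of $S^c=\Gamma\setminus S$ has an inverse $\mathcal G_\Omega$ of norm at most $4/\beta$. If $|S|\le1$, we take $\psi$ vanishing on $S$ and get $\gamma\ge\beta/4$.

Now let $S=\{a,b\}$, so that $\eta=\beta^2$. We may assume $\gamma\le\beta/10$. Take $\psi(a)=0$. On $S^c$, the vector $\psi$ equals $-\eta\psi(b)\mathcal G_{S^c}\mathcal A\delta_b$ up to an error $4\gamma/\beta$. Hence $|\psi(b)|\ge1/2$, and the equation at $a$ gives
\[
|\eta\mathcal A_{ab}-\eta^2(\mathcal A\mathcal G_{S^c}\mathcal A)_{ab}|\le4\gamma .
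\]
Let $a,x_1,\dots,x_{k-1},b$ be the path from $a$ to $b$ in the tree. Since this path is unique, the resolvent identity shows that the left side equals
\[
\eta^k\prod_{j=1}^{k-1}\big|\mathcal G_{S^c\setminus\{x_1,\dots,x_{j-1}\}}(x_j,x_j)\big| .
\]
By the Schur formula, the reciprocal of each factor is at most $|D_{x_j}-E|+C\eta^2/\beta\le C$. Thus $4\gamma\ge(\eta/C)^k$ with $k\le C_n\ell$.
\end{proof}

\paragraph{The gates.}
Let $A,A',A''$ be three distinct blocks of a pair of cells, and let $X$ be a cube of $A$. Fix two lattice paths of length at most $C_n\ell$ inside the pair, joining $X$ to $A'$ and to $A''$. We call them \emph{wires}. Let $\Gamma'$ be the union of $X$, $A'$ and the first wire, and define $\Gamma''$ in the same way. Put
\[
\sigma=\pi(X,A;0,-\delta),\qquad\alpha'=\pi(X,\Gamma';-\delta,\delta),\qquad\alpha''=\pi(X,\Gamma'';-\delta,\delta),
\]
\[
w_X=[\sigma\alpha'\sigma^{-1},\alpha''],\qquad\text{where }[p,q]=pqp^{-1}q^{-1}\text{ for permutations}.
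\]
The permutation $w_X$ is realized by eight sweeps. The use of a commutator to test a condition is borrowed from Barrington \cite{Bar}. We will see that, apart from rare defects, $\prod_{X\subset A}w_X$ is the $3$-cycle of the ground sites of $A,A',A''$.

Let $a_1,a_2$ and $b_1,b_2$ be the ground sites of the two cells of a pair. The \emph{ideal gate} is the permutation
\[
(a_1\,b_1)(a_2\,b_2)=(a_1\,b_1\,a_2)(b_1\,a_2\,b_2).
\]
The actual gate consists of the $16n^4$ sweeps that correspond to these two $3$-cycles. This drive does not depend on the potential. It has the form $\Delta_{xy}=f_{xy}(\nu t)$, with $f_{xy}$ real, smooth, independent of $\nu$, and of $C^3$ norm at most $C_n\delta/g$. We fix $c_n$ so that this norm is at most $1$. Then (C1) holds.

Let $\pi_{\rm b}$ and $\pi_\HH$ be the products of the permutations of all the sweeps over one period, in $\Z^2$ and in $\HH$. Condition \eqref{generic} holds for all pairs in a given box of radius $41L$, except with probability $CL^2N^2\beta=CL^{-301}$. If $\epsilon'$ is small, the hypothesis on $\nu$ gives $C_n\nu\beta^{-C_n\ell}\le L^{-301}$. By Lemma \ref{Lsweep}, on this event and for every set $Y$ in the concentric box of radius $40L$,
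\begin{equation}\label{classical}
\|\Wb1_Y\Wb^*-1_{\pi_{\rm b}Y}\|\le L^{-300},
\end{equation}
and likewise for $W_\HH$ and $\pi_\HH$. It remains to study these two permutations.

\paragraph{Defects.}
Let $J_k=v_-+[k\delta/2,(k+1)\delta/2)$ for $k\in\N=\{0,1,\dots\}$. The \emph{position} of a site $x$ is the point $(z,k)\in\Z^2\times\N$ such that $x$ is in the cell $z$ and $v_x\in J_k$. We use the sup distance between positions. A point $(z,k)$ is a \emph{defect} if one of the following holds:
\begin{enumerate}
\item $J_k\subset[v_-,v_+]$, and a block of $z$ has no potential in $J_k$;
\item a site at position $(z,k)$ has potential within $2\delta$ of that of another site of its cube;
\item a site at position $(z,k)$ lies on a wire.
\end{enumerate}
These events have probabilities at most $2e^{-\rho_0n/2}$, $2n^4\ell^{2d}\cdot2\delta^2\le16n^{-2}$ and $C_n\ell\delta$. Since $d\ge2$, we have $\ell\delta\to0$ as $g\to0$. So the maximum $p$ of these three bounds can be made as small as we wish.

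Take $j$ points at mutual distance at least $20$. They are all defects of one given type with probability at most $p^j$. For type 1 this holds because a block avoids $i$ given windows with probability at most $e^{-i\rho_0n/2}$. For types 2 and 3 the witnessing sites are distinct, so the union bound factorizes. Hence the $j$ points are all defects with probability at most $3^jp^{j/3}$.

A \emph{cluster} is a connected component of the $20$-neighbourhood of the set of defects. Suppose that a given point lies in a cluster of diameter at least $r\ge0$. Then there is a chain of at least $\max(1,cr)$ defects as above, starting within distance $C$ of the point and with steps of length at most $C$. There are at most $C^j$ such chains of length $j$. So, given $\varepsilon>0$, we can choose $n$ such that, for small $g$,
\begin{equation}\label{peierls}
\PP(\text{a given point lies in a cluster of diameter}\ge r)\le\varepsilon e^{-r},\qquad r\ge0 .
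\end{equation}

\begin{Lem}\label{Lideal}
Let $\pi$ be $\pi_{\rm b}$ or $\pi_\HH$, and let $y$ be a site. Then either the positions of $y$ and $\pi(y)$ lie in the same cluster, or $\pi(y)$ is the image of $y$ under the ideal gates. In the second case, if $\pi(y)\ne y$, both sites have potential in $J_0$.
\end{Lem}

\begin{proof}
The permutation of a sweep is the time-ordered product of the transpositions $(x\,a)$, with $x\in X$ and $a\in\Gamma\setminus X$, made when $v_x+u$ passes $v_a$. Here $a$ belongs to the set $I_x$ of sites of the pair with $|v_a-v_x|<\delta$. Call $x\in X$ \emph{regular} if there is no defect within distance $2$ of its position.

Let $x$ be regular. Then $I_x$ is disjoint from $I_{x'}$ for all other $x'\in X$, and it contains no site of a wire. So $\sigma,\alpha',\alpha''$ preserve $I_x$. On $I_x$, each of them is either trivial or a cycle that sends $x$ to the first site it crosses. Their supports lie in $A$, $\{x\}\cup A'$ and $\{x\}\cup A''$ respectively. There are two cases.

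If $x$ is not the ground site of $A$, then $A$ has a potential in $(v_x-\delta,v_x)$. This is clear if $v_x\in J_0$. If $v_x\in J_k$ with $k\ge1$, it holds because $A$ has a potential in $J_{k-1}$. So $\sigma(x)\ne x$. On $I_x$, the permutations $\sigma\alpha'\sigma^{-1}$ and $\alpha''$ then have disjoint supports, and $w_X$ is the identity there.

If $x$ is the ground site of $A$, then regularity forces the ground sites $x,x',x''$ of $A,A',A''$ to have potentials in $J_0$. So $\sigma$ is trivial on $I_x$, while $\alpha'(x)=x'$ and $\alpha''(x)=x''$. On $I_x$ the supports of $\alpha'$ and $\alpha''$ meet only at $x$, so their commutator is the $3$-cycle $(x\,x'\,x'')$.

Every other move of $w_X$ stays inside a component of the union of the intervals $(v_x-\delta,v_x+\delta)$ over the irregular $x\in X$. We call such a move irregular. Its initial and final positions are joined by points within distance $4$ of defects, so they lie in the same cluster.

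Now follow $y$ through the successive permutations $w_X$. Suppose that its position stays at distance more than $6$ from all defects. Then it makes no irregular move. If $y$ is a ground site, all the ground sites in the pairs that it visits are regular and have potentials in $J_0$. So $y$ follows the ideal gates.

Suppose instead that the position comes within distance $6$ of a defect. If there is no $3$-cycle move, it stays in one cluster. If there is one, then some visited position with $k=0$ is within distance $6$ of a defect: take a junction between the two kinds of moves, if both kinds occur. All the visited cells are within distance $8$ of one another. So all the visited positions with $k=0$ lie in the cluster of that defect, and hence so does the whole trajectory.
\end{proof}

\paragraph{Verification of (E1).}
Let $Y$ consist of the sites of $B_L(z)$ and the sites whose position lies in a cluster that meets $B_L(z)\times\N$. In $\Z^2$ the ideal gates compose to the identity, so $\pi_{\rm b}Y=Y$ by Lemma \ref{Lideal}. Points of clusters have $k\le C/\delta\le CL$. By \eqref{peierls}, $Y\subset B_{2L}(z)$ except with probability $CL^3e^{-L}$. Together with \eqref{classical}, this gives (E1).

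\paragraph{Verification of (E2).}
Define $Y$ in the same way from $B_{20L}$, keeping only the sites in $\HH$. As before, $Y\subset B_{40L}$ with probability close to $1$. We also require that no point $((z_1,0),0)$ lie in a cluster of diameter at least $\big||z_1|-20L\big|-2$. By \eqref{peierls}, this fails with probability at most $C\varepsilon$. We choose $\varepsilon$, and hence $n$, so that $C\varepsilon\le1/4$.

On this event, a site at position $((z_1,0),0)$ belongs to $Y$ if and only if $|z_1|\le20L$. Moreover, the ground sites of the cells $(20L,0)$ and $(-20L-2,0)$ are in no cluster, so they move by $2e_1$. By Lemma \ref{Lideal}, every other site $y$ satisfies $y\in Y\iff\pi_\HH(y)\in Y$. Hence
\[
1_{\pi_\HH Y}-1_Y=1_{Y_+}-1_{Y_-},
\]
where $Y_+$ and $Y_-$ consist of the two ground sites of the cells $(20L+2,0)$ and $(-20L,0)$ respectively. Together with \eqref{classical}, this gives (E2). Proposition \ref{Pedge} now proves Theorem \ref{Topt}(a). \qed

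\section{Proof of the corollaries}\label{Scor}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $|(U(t)\phi)(x)|^2\le\|\phi\|\sum_y|\langle\delta_x,U(t)\delta_y\rangle|\,|\phi(y)|$. Apply \eqref{DL} with $f=1$ and sum over $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The operator $H_{\rm eff}/\nu$ is a Borel function of $W$ bounded by $1$. Apply \eqref{DL} with $t=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} D.~Abanin, W.~De Roeck, F.~Huveneers, \emph{A theory of many-body localization in periodically driven systems}, arXiv:1412.4752.

\bibitem{AGB} K.~Agarwal, S.~Ganeshan, R.~N.~Bhatt, \emph{Localization and transport in a strongly driven Anderson insulator}, arXiv:1704.07390.

\bibitem{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~Schenker, G.~Stolz, \emph{Moment analysis for localization in random Schr\"odinger operators}, Invent. Math. 163 (2006), 343--413.

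\bibitem{AM} M.~Aizenman, S.~Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Commun. Math. Phys. 157 (1993), 245--278.

\bibitem{ASFH} M.~Aizenman, J.~Schenker, R.~Friedrich, D.~Hundertmark, \emph{Finite-volume fractional-moment criteria for Anderson localization}, Commun. Math. Phys. 224 (2001), 219--253.

\bibitem{ABJ} J.~Asch, O.~Bourget, A.~Joye, \emph{Engineering stable quantum currents at bulk boundaries}, arXiv:1906.08181.

\bibitem{Bar} D.~Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. 38 (1989), 150--164.

\bibitem{BY} S.~Becker, M.~Yang, \emph{Don't mind the gap: absolutely continuous edge spectrum in a mobility gap}, arXiv:2609.25000.

\bibitem{BoW} A.~Bols, A.~H.~Werner, \emph{Absolutely continuous edge spectrum of Hall insulators on the lattice}, arXiv:2101.08603.

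\bibitem{BW} J.~Bourgain, W.-M.~Wang, \emph{Anderson localization for time quasi-periodic random Schr\"odinger and wave equations}, Commun. Math. Phys. 248 (2004), 429--466.

\bibitem{CP} R.~Carey, J.~Pincus, \emph{Unitary equivalence modulo the trace class for self-adjoint operators}, Amer. J. Math. 98 (1976), 481--514.

\bibitem{Chu} V.~Chulaevsky, \emph{From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs}, arXiv:1205.5763.

\bibitem{DH} R.~Ducatez, F.~Huveneers, \emph{Anderson localisation for periodically driven systems}, arXiv:1607.07353.

\bibitem{EGS} A.~Elgart, G.~M.~Graf, J.~Schenker, \emph{Equality of the bulk and edge Hall conductances in a mobility gap}, Commun. Math. Phys. 259 (2005), 185--221.

\bibitem{ETV} A.~Elgart, M.~Tautenhahn, I.~Veseli\'c, \emph{Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method}, Ann. Henri Poincar\'e 12 (2011), 1571--1599.

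\bibitem{FS} J.~Fr\"ohlich, T.~Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Commun. Math. Phys. 88 (1983), 151--184.

\bibitem{HJS} E.~Hamza, A.~Joye, G.~Stolz, \emph{Dynamical localization for unitary Anderson models}, arXiv:0903.0028.

\bibitem{How} J.~Howland, \emph{Stationary scattering theory for time-dependent Hamiltonians}, Math. Ann. 207 (1974), 315--335.

\bibitem{JRS} S.~Jansen, M.-B.~Ruskai, R.~Seiler, \emph{Bounds for the adiabatic approximation with applications to quantum computation}, J. Math. Phys. 48 (2007), 102111.

\bibitem{OAI} OpenAI, \emph{Pure-point spectrum for the two-dimensional Anderson model at every positive disorder}, preprint (2026), github.com/openai/math.

\bibitem{RLBL} M.~Rudner, N.~Lindner, E.~Berg, M.~Levin, \emph{Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems}, Phys. Rev. X 3 (2013), 031005.

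\bibitem{ST} J.~Shapiro, C.~Tauber, \emph{Strongly disordered Floquet topological systems}, arXiv:1807.03251.

\bibitem{SW} A.~Soffer, W.-M.~Wang, \emph{Anderson localization for time periodic random Schr\"odinger operators}, Comm. Partial Differential Equations 28 (2003), 333--347.

\bibitem{TBRRL} P.~Titum, E.~Berg, M.~Rudner, G.~Refael, N.~Lindner, \emph{The anomalous Floquet-Anderson insulator as a non-adiabatic quantized charge pump}, arXiv:1506.00650.

\end{thebibliography}

\end{document}
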